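\documentclass[11pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\innp}[1]{\langle #1\rangle}

\title{Vector Stabilizers and Subgroup Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Louder, McReynolds and Patel that
every finitely generated subgroup of a free or surface group is Zariski closed
in some faithful representation. A single formula defines an integral
representation in which the subgroup is the stabilizer of a basis vector. The
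theorems of Hall and Scott are not used. Subgroup separability, with polynomial
bounds, follows by reduction modulo a prime.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A representation $\rho\colon\Gamma\to\GL(n,\C)$ gives the group $\Gamma$ a
topology, whose closed sets are the preimages of Zariski closed sets. The
stabilizer of a vector is the most basic example of a closed subgroup. Louder,
McReynolds and Patel \cite[Thm.~1.1]{LMP} proved that any finitely generated
subgroup of a free or surface group is closed for a suitable faithful $\rho$.
The purpose of this note is to prove their theorem by writing down such a
representation, together with a vector whose stabilizer is the given subgroup.

\begin{thm}\label{T:Main}
Suppose that $\Gamma$ is free of finite rank $r>1$, or is the fundamental group
of a closed orientable surface of genus $g>1$. For every finitely generated
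subgroup $\Delta<\Gamma$ there are a faithful representation
$\rho\colon\Gamma\to\GL(n,\Z)$ and a basis vector $e\in\Z^n$ with
\[ \Delta=\{\gamma\in\Gamma : \rho(\gamma)e=e\}. \]
In particular, the Zariski closure of $\rho(\Delta)$ in $\GL(n,\C)$ satisfies
$\overline{\rho(\Delta)}\cap\rho(\Gamma)=\rho(\Delta)$.
\end{thm}

Since the matrices are integral, the effective separability statement
\cite[Cor.~1.2]{LMP} can be read off at once.

\begin{cor}\label{C:Eff}
Let $\Gamma$, $\Delta$ and $n$ be as above, and fix a word norm $\norm{\cdot}$
on $\Gamma$. There is a constant $C$ with the following property. Each
$\gamma\in\Gamma-\Delta$ admits a homomorphism $\vp$ from $\Gamma$ onto a finite
group $Q$ such that $\vp(\gamma)\notin\vp(\Delta)$ and
$\abs{Q}\le(C\norm{\gamma})^{n^2}$. The subgroup $\Delta\cdot\ker\vp$ then omits
$\gamma$, and both it and its normal core have index at most $\abs{Q}$.
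\end{cor}

Earlier proofs have three stages. They first obtain a finite index subgroup in
which $\Delta$ is well placed, then construct two representations of that
subgroup which agree exactly on $\Delta$, and finally induce up to $\Gamma$. In
\cite{LMP} the first stage is supplied by the theorems of Hall \cite{Hall} and
Scott \cite{Scott}, and the second by twisting with automorphisms. The same plan
is carried out for limit groups in \cite{BK} and for right-angled Artin groups
in \cite{KV}. The shortest version we know combines a lemma of Douba and
Tsouvalas on virtual retracts \cite[Lemma~3.6]{DT} with the theorem that
$\Delta$ is a virtual retract of $\Gamma$ (see \cite{Hall,Scott,LR,Hag}). That
deduction is brief, but its input already contains subgroup separability.

The proof below omits all three stages: no finite cover adapted to $\Delta$, no
retraction and no induced representation is constructed. We place $\Gamma$ in
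the reflection group of a right-angled hexagon and define the six generators by
formula \eqref{E:Def}. Applying a shortest word to $e$ then produces a basis
vector plus a sum of normal vectors to lines in $\Hy^2$. These normals all point
away from the origin, so they cannot cancel. The argument occupies
\S\ref{S:Rep} and \S\ref{S:Proof}, and relies only on the three textbook facts
(F1)--(F3) of \S\ref{S:Prelim}. None of them concerns separability.

\smallskip
\paragraph{\textbf{Borrowed ideas.}}
The use of a right-angled tiling, and of the convex hull of $\Delta$ with
respect to its walls, is due to Scott \cite{Scott} and was extended by Haglund
\cite{Hag}. Lemma~\ref{L:X} is the part of their method that we keep, and we
prove it in full. If the term $a_s$ is deleted from \eqref{E:Def}, what remains
is the permutation action that Dani and Levcovitz \cite[\S9]{DL} obtain by adding
loops to a finite complex. Sums of normals to the lines crossed by a path are
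familiar from infinitesimal bending \cite{JM,Mess}, and the absence of
cancellation is the usual positivity of roots along a reduced word. What we add
is the observation that attaching these normals to the loops gives a
representation which detects $\Delta$ exactly.

\section{Preliminaries}\label{S:Prelim}

\paragraph{\textbf{The hexagon group.}}
Let $\R^{2,1}$ carry the form $\innp{u,v}=u_1v_1+u_2v_2-u_3v_3$, and let $\Hy^2$
be the sheet of the hyperboloid $\innp{v,v}=-1$ through $o=(0,0,1)$. For
$j\in\Z/6$ put
\[ \theta_j=\bigl(\cos\tfrac{\pi j}{3},\,\sin\tfrac{\pi j}{3}\bigr),\qquad
   a_j=(\sqrt2\,\theta_j,\,1),\qquad s_j(v)=v-2\innp{v,a_j}a_j. \]
Then $\innp{a_j,o}=-1$, and $\innp{a_i,a_j}$ equals $1,0,-2,-3$ when $i-j$ is
$0,\pm1,\pm2,3$ respectively. So $s_j$ is the reflection in the line
$\ell_j=a_j^\perp\cap\Hy^2$, and consecutive lines are perpendicular. In the
Klein model, which is the unit disc centered at $o$, the line $\ell_j$ is the
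chord $q\cdot\theta_j=\cos\frac\pi4$. These six chords bound a hexagon $P$ of
Euclidean circumradius $\sqrt{2/3}<1$.

Let $W<\GL(3,\R)$ be generated by $S=\{s_0,\dots,s_5\}$. For $s=s_j$ we also
write $a_s=a_j$ and $\ell_s=\ell_j$. The lines $w\ell_s$, for $w\in W$ and
$s\in S$, are called \textbf{walls}. We need two standard facts about reflection
groups; see \cite[Ch.~4 and Thm.~6.4.3]{Davis}.

\begin{enumerate}
\item[(F1)] The group $W$ acts properly on $\Hy^2$ with strict fundamental domain
$P$. The stabilizer of a point of $P$ is generated by the reflections in the
sides containing it, and the relations $s_j^2=1$ and $s_js_{j+1}=s_{j+1}s_j$
form a presentation of $W$.
\item[(F2)] Let $w=t_1\cdots t_k$ be a shortest word in $S$, and put
$u_i=t_1\cdots t_i$. The walls separating $o$ from $wo$ are exactly the walls
$u_{i-1}\ell_{t_i}=u_i\ell_{t_i}$ for $1\le i\le k$. The $i$th of them has
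$u_0o,\dots,u_{i-1}o$ on one side and $u_io,\dots,u_ko$ on the other.
\end{enumerate}

Because $a_{j+1}=a_j-a_{j-1}+o$, the lattice $M=\Z a_0+\Z a_1+\Z o$ contains
every $a_j$. Since also $\innp{M,a_j}\subset\Z$, it is preserved by $W$.

\smallskip
\paragraph{\textbf{Free and surface subgroups.}}
Map $W$ onto $(\Z/2)^2$ by sending $s_j$ to $(1,0)$ for even $j$ and to $(0,1)$
for odd $j$, and call the kernel $W_0$. The map is injective on point
stabilizers and kills only words of even length. Hence $W_0\backslash\Hy^2$ is a
closed orientable surface. It has $4$ hexagons, $12$ edges and $6$ vertices, so
its genus is two. Closed orientable surfaces of all higher genera cover it, and
$W_0$ contains free groups of all finite ranks. We may therefore assume that
\[ \Delta<\Gamma<W_0<W. \]

\paragraph{\textbf{Convex hulls.}}
Finite generation of $\Delta$ enters only through the following fact.

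\begin{enumerate}
\item[(F3)] There is an $R$ such that the convex hull of the orbit $\Delta o$ lies
in the $R$--neighborhood of $\Delta o$.
\end{enumerate}

This is the classical statement that a finitely generated Fuchsian group without
parabolic elements acts cocompactly on a nonempty closed convex set
\cite[Thm.~10.1.2]{Beardon}. (For trivial or cyclic $\Delta$, take a point or the
axis.) A large closed neighborhood of that set is again convex and cocompact,
and it contains $\Delta o$.

\section{The representation}\label{S:Rep}

By (F1), the translates $w\Delta o$ with $w\in W$ partition the locally finite
set $Wo$, and $w\Delta o=\Delta o$ only when $w\in\Delta$. Say that $s\in S$
\textbf{cuts} a translate $x$ if $x$ has points on both sides of $\ell_s$. Let
$X$ be the set of translates that meet every open half-plane which contains $o$
and is bounded by a wall. Clearly $\Delta o\in X$.

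\begin{lemma}\label{L:X}
The set $X$ is finite. If $x\in X$ and $s$ cuts $x$, then $sx\in X$.
\end{lemma}

\begin{proof}
Work in the Klein model, and let $B$ be the open disc of Euclidean radius
$\cos\frac\pi{12}$ about $o$. If the convex hull of a translate $x$ misses $B$,
then $x$ lies in a cap $q\cdot\theta\ge\cos\frac\pi{12}$ for some unit vector
$\theta$. Some $\theta_j$ makes an angle at most $\frac\pi6$ with $\theta$. As
$\frac\pi{12}+\frac\pi6=\frac\pi4$, our cap lies in the cap
$q\cdot\theta_j\ge\cos\frac\pi4$ beyond $\ell_j$, and so $x\notin X$. By (F3),
every $x\in X$ therefore contains one of the finitely many points of $Wo$ within
distance $R$ of $B$. Distinct translates are disjoint, so $X$ is finite.

Now let $s$ cut $x\in X$, and let $H$ be an open half-plane containing $o$ and
bounded by a wall. If that wall is $\ell_s$, then $x$ meets $sH$ because $s$ cuts
$x$. If not, then $so\in H$ by (F2), so $o\in sH$, and $x$ meets $sH$ because
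$x\in X$. In both cases $sx$ meets $H$.
\end{proof}

Let $V=\R^{2,1}\oplus\bigoplus_{x\in X}\R e_x$. For $s\in S$, let $\rho(s)$ act on
$\R^{2,1}$ as the reflection $s$, and on the remaining basis vectors by
\begin{equation}\label{E:Def}
\rho(s)e_x=
\begin{cases}
e_{sx} & \text{if $s$ cuts $x$},\\
e_x+a_s & \text{otherwise}.
\end{cases}
\end{equation}

\begin{lemma}\label{L:Rep}
This defines a faithful representation $\rho\colon W\to\GL(V)$.
\end{lemma}

\begin{proof}
We check the relations of (F1) on each $e_x$. Let $s,t$ be consecutive
generators, in either order. Then $sa_s=-a_s$ and $ta_s=a_s$. In particular both
preserve $\ell_s$, so whether $s$ cuts $x$ is unaffected by replacing $x$ with
$sx$ or $tx$. Thus $\rho(s)^2e_x$ is $e_{s^2x}$ or $e_x+a_s-a_s$, and either way
it equals $e_x$. Likewise, $\rho(s)\rho(t)e_x$ and $\rho(t)\rho(s)e_x$ both equal
\[ e_{stx},\qquad e_{sx}+a_t,\qquad e_{tx}+a_s,\qquad\text{or}\qquad e_x+a_s+a_t, \]
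according as $x$ is cut by both, by $s$ only, by $t$ only, or by neither. The
representation is faithful because it is faithful on $\R^{2,1}$.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

We show that $\Delta$ is the stabilizer in $W$ of $e=e_{\Delta o}$. Take $w\in W$,
and write $w=t_1\cdots t_k$ and $u_i=t_1\cdots t_i$ as in (F2). Apply the letters
$t_k,\dots,t_1$ to $e$ in turn, and let $I$ be the set of indices $i$ at which
the second line of \eqref{E:Def} is used. The vector $a_{t_i}$ created at such a
step is afterwards acted on by $u_{i-1}$. Hence, for some $x\in X$,
\begin{equation}\label{E:Orbit}
\rho(w)e=e_x+\sum_{i\in I}u_{i-1}a_{t_i},
\qquad\text{and } x=w\Delta o \text{ if } I=\emptyset.
\end{equation}

Suppose that $\rho(w)e=e$, so that the sum in \eqref{E:Orbit} vanishes. By (F2),
the points $o$ and $u_{i-1}o$ lie on the same side of the wall
$u_{i-1}\ell_{t_i}$. So $\innp{u_{i-1}a_{t_i},o}$ has the same sign as
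$\innp{u_{i-1}a_{t_i},u_{i-1}o}=-1$. Every term of the sum thus pairs negatively
with $o$, which forces $I=\emptyset$. Then $w\Delta o=\Delta o$, and
$w\in\Delta$.

Suppose conversely that $w\in\Delta$. If no index greater than $i$ lies in $I$,
then $t_i$ is applied to the basis vector indexed by
$t_{i+1}\cdots t_k\Delta o=u_i^{-1}\Delta o$. By (F2), the wall $u_i\ell_{t_i}$
separates the points $o$ and $wo$ of $\Delta o$. So $t_i$ cuts
$u_i^{-1}\Delta o$, and $i\notin I$. By downward induction $I=\emptyset$, and
$\rho(w)e=e_{w\Delta o}=e$.

Finally, $\rho$ preserves the lattice $M\oplus\bigoplus_{x\in X}\Z e_x$, of rank
$n=\abs{X}+3$. Its restriction to $\Gamma$ is therefore a faithful representation
into $\GL(n,\Z)$ in which $e$ has stabilizer $\Delta$. The condition $Ae=e$ is
Zariski closed in $A\in\GL(n,\C)$, so it holds on $\overline{\rho(\Delta)}$. This
gives $\overline{\rho(\Delta)}\cap\rho(\Gamma)=\rho(\Delta)$. \qed

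\section{Proof of Corollary \ref{C:Eff}}\label{S:Eff}

We choose a small prime in the standard way (compare \cite{BR}). Let
$\gamma\in\Gamma-\Delta$ and $m=\norm{\gamma}$. The vector $\rho(\gamma)e-e$ has a
nonzero entry $N\in\Z$. Submultiplicativity of matrix norms gives
$\abs{N}\le K^m$, with $K$ independent of $\gamma$. By Chebyshev's estimate there
is a $c>0$ such that the product of the primes up to $t$ is at least $2^{ct}$
for all $t\ge2$. Fix $C\ge2$ with $2^{cC}>K$. Then some prime $p\le Cm$ does not
divide $N$.

Let $\vp$ be the reduction of $\rho$ modulo $p$, and let $Q=\vp(\Gamma)$. The
reduction of $e$ is fixed by $\vp(\Delta)$ and moved by $\vp(\gamma)$, so
$\vp(\gamma)\notin\vp(\Delta)$. Also $\abs{Q}\le p^{n^2}\le(Cm)^{n^2}$. The last
assertion holds because the normal core of $\Delta\cdot\ker\vp$ contains
$\ker\vp$. \qed

\section{Final Remarks}\label{S:Final}

The hexagon was chosen in order to get integer matrices. Over $\R$, one may use
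the reflection group of any compact right-angled polyhedron in $\Hy^d$, with any
subgroup $\Delta$ satisfying (F3). Take $o$ to be an interior point and the $a_s$
to be the outward unit normals, so that $\innp{a_s,o}<0$. Only the choice of $B$
in Lemma~\ref{L:X} needs a further word. In the Klein model, the open half-spaces
beyond the facets cover the unit sphere. By the Lebesgue number lemma, every
sufficiently small cap lies in one of them, so any large enough ball $B$ will do.

This also covers nonorientable surfaces. For the right-angled pentagon, send the
five generators in cyclic order to $(1,0),(0,1),(1,0),(0,1),(1,1)\in(\Z/2)^2$.
The kernel is the fundamental group of the closed surface of Euler characteristic
$-1$, which is covered by every closed surface of negative Euler characteristic.
Condition (F3) for a finitely generated subgroup follows from (F3) for its
orientation-preserving subgroup. So Theorem~\ref{T:Main} holds for all these
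surfaces, with $\R$ in place of $\Z$.

The dimension $\abs{X}+3$ of our representation measures the size of the convex
hull of $\Delta$, and can be large even when $\Delta$ is cyclic. We do not know
whether this is necessary over $\C$.

\begin{ques}
Can $\Delta$ be made Zariski closed in a faithful complex representation of
$\Gamma$ whose dimension depends only on $\Gamma$ and the rank of $\Delta$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Beardon} A.~F. Beardon, \emph{The Geometry of Discrete Groups}, Graduate
Texts in Math. 91, Springer, 1983.

\bibitem{BR} K. Bou-Rabee, \emph{Quantifying residual finiteness}, J. Algebra
\textbf{323} (2010), 729--737.

\bibitem{BK} K. Brown and O. Kharlampovich, \emph{Quantifying separability in
limit groups via representations}, arXiv:2303.03644.

\bibitem{DL} P. Dani and I. Levcovitz, \emph{Subgroups of right-angled Coxeter
groups via Stallings-like techniques}, arXiv:1908.09046.

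\bibitem{Davis} M.~W. Davis, \emph{The Geometry and Topology of Coxeter Groups},
Princeton Univ. Press, 2008.

\bibitem{DT} S. Douba and K. Tsouvalas, \emph{Matrix entries, unipotents, and
linearity of amalgams}, arXiv:2603.23969.

\bibitem{Hag} F. Haglund, \emph{Finite index subgroups of graph products}, Geom.
Dedicata \textbf{135} (2008), 167--209.

\bibitem{Hall} M. Hall, Jr., \emph{Coset representations in free groups}, Trans.
Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem{JM} D. Johnson and J.~J. Millson, \emph{Deformation spaces associated to
compact hyperbolic manifolds}, in Discrete Groups in Geometry and Analysis,
Progr. Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem{KV} O. Kharlampovich and A. Vdovina, \emph{Quantifying separability in
RAAGs via representations}, arXiv:2403.17964.

\bibitem{LR} D.~D. Long and A.~W. Reid, \emph{Subgroup separability and virtual
retractions of groups}, Topology \textbf{47} (2008), 137--159.

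\bibitem{LMP} L. Louder, D.~B. McReynolds and P. Patel, \emph{Zariski closures
and subgroup separability}, arXiv:1510.04144.

\bibitem{Mess} G. Mess, \emph{Lorentz spacetimes of constant curvature}, Geom.
Dedicata \textbf{126} (2007), 3--45.

\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost
geometric}, J. London Math. Soc. (2) \textbf{17} (1978), 555--565; correction,
\textbf{32} (1985), 217--220.

\end{thebibliography}

\end{document}
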